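\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\GW}{\mathbf{GW}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\moore}[1]{\mathsf{C}_{#1}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
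\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Top}{\mathsf{top}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Commutative motivic Moore spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cone of a quadratic form, viewed as an endomorphism of the motivic sphere spectrum, can be an $E_\infty$ ring without being zero or split. Over a field of characteristic zero containing $\sqrt{-1}$, the cone of a nonunit is $E_\infty$ exactly when the form lies in the fourth power $\I^4$ of the fundamental ideal. Over an arbitrary field, the question is decided for all forms except the torsion elements of $\I^4$ of order at least four.
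\end{abstract}

\maketitle

\section{Introduction}

Any element of a commutative ring can be set to zero, and the outcome is another commutative ring. For the sphere spectrum $\sphere$, the analogous construction is the cone $\sphere/n$ of an integer. It is an $E_\infty$ ring only in the trivial cases $n=0,\pm1$; see \cite{mnn}. Weaker structures do exist. Multiplications up to homotopy were studied by Oka \cite{oka}, and Burklund \cite{burklund} proved that, for each finite $k$, cones of sufficiently high powers are $E_k$ rings.

The endomorphisms of the motivic sphere spectrum $\unit$ over a field $F$ form the Grothendieck-Witt ring $\GW(F)$, so that every virtual form $\alpha$ has a Moore spectrum $\moore{\alpha}$. R\"ondigs \cite[Section 5]{roendigs} showed that the existence of a unital multiplication on $\moore{\alpha}$ depends on the field. He proposed a systematic study of this dependence, and of associativity and commutativity. Motivic Moore spectra with an $E_\infty$ structure are known after completion for the elements $\tau$ and $\rho$, which have nonzero weight \cite{gheorghe}, \cite{behrens-shah}, and they arise at the characteristic of $F$ from work of Bachmann \cite{bachmann.char}. It turns out that there are many others, and that they are governed by the fundamental ideal $\I(F)\subset\GW(F)$.

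\begin{theorem}\label{thm:main}
Let $F$ be a field of exponential characteristic $e\neq 2$, and let $\alpha\in\GW(F)$ be an element which is not invertible in $\GW(F)[1/e]$.
\begin{enumerate}
\item If $\moore{\alpha}$ is an $E_\infty$ ring, then $\alpha$ is a torsion element of $\I^4(F)$.
\item If $\alpha\in\I^4(F)$ and $2\alpha=0$, then $\moore{\alpha}$ is an $E_\infty$ ring.
\end{enumerate}
In particular, if $\sqrt{-1}\in F$, then $\moore{\alpha}$ is an $E_\infty$ ring if and only if $\alpha\in\I^4(F)$.
\end{theorem}

Thus, in the presence of $\sqrt{-1}$, the infinitely many obstructions to coherent commutativity reduce to four classical invariants: dimension, discriminant, Clifford invariant, and Arason invariant. No completion or localization is involved. Over such fields every element of $\I(F)$ has square zero, so the theorems on cones of powers in \cite{roendigs} and \cite{burklund} do not reach these examples. The exponent four comes from topology, where the Hopf map satisfies $\eta_\Top^3\neq0$ and $\eta_\Top^4=0$.

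The results quoted from the literature are collected in Section~\ref{sec:prelim}. Section~\ref{sec:strict} discusses strict elements, whose cones are automatically $E_\infty$. The existence part is proved in Section~\ref{sec:hopf}. Over $\ZZ[\frac12,\sqrt{-1}]$, the fourth power of the algebraic Hopf map has an \'etale nullhomotopy of slice filtration three, and products of such nullhomotopies lie in a range where motivic and \'etale cohomology agree. Comparing the two theories over a base of small cohomological dimension and then pulling back is a strategy also used in \cite{bbx}. The obstruction is found in Section~\ref{sec:frobenius}. It uses the Segal conjecture to turn the Tate-valued Frobenius into an endomorphism, an idea taken from \cite{nikolaus-scholze}, \cite{yuan}, and \cite{carmeli}. Section~\ref{sec:mult} completes the proof and settles the two cases excluded from Theorem~\ref{thm:main}. It also treats Moore spectra of ideals, as suggested in the introduction of \cite{roendigs}.

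\section{Preliminaries on $\pi_0$, slices, and \'etale realization}\label{sec:prelim}

Throughout, $\SH(X)$ is the symmetric monoidal $\infty$-category of motivic spectra over $X$. Mapping spectra are denoted $\map$, and mapping spaces $\Map$. A \emph{ring} in a symmetric monoidal $\infty$-category is an $E_\infty$ algebra, and likewise for \emph{nonunital rings}. The cone $\moore{\alpha}$ of $\alpha\colon\unit\to\unit$ is called \emph{commutative} if the canonical map $\unit\to\moore{\alpha}$ is the unit of a ring structure. For a field $F$, let $R_F$ be the ring spectrum $\map(\unit_F,\unit_F)$. The following is proved in \cite{morel}.

\begin{theorem}[Morel]\label{thm:morel}
Over a field $F$, one has $\pi_{s,w}\unit=0$ for $s<w$, and $\pi_{0,0}\unit=\GW(F)$. For $d>0$, the $\GW(F)$-module $\pi_{d,d}\unit$ is the Witt ring $\W(F)$, generated by $\eta^d$. A unit $u\in F^\times$ defines a pointed map $[u]\colon S^0\to\Gm$, and $\langle u\rangle-1=\eta[u]$.
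\end{theorem}

The reference for quadratic forms is \cite{ekm}. The ideal $\I=\I(F)$ is the kernel of $\dim\colon\GW(F)\to\ZZ$, and is additively generated by the elements $\langle u\rangle-1$. An element of $\I$ is torsion if and only if it is nilpotent, if and only if all its signatures vanish. All torsion is $2$-primary. If $-1$ is a square, then $2\W=0$ and $2\I=0$. In characteristic not two, the Milnor conjectures \cite{voevodsky}, \cite{ovv} give isomorphisms
\begin{equation}\label{eq:milnor}
\I^d/\I^{d+1}\cong H^d_\et(F,\ZZ/2),\qquad \textstyle\prod_r(\langle u_r\rangle-1)\mapsto(u_1)\dotsm(u_d).
\end{equation}
Set $F'=F\otimes\ZZ[\sqrt{-1}]$, and let $\Tr\colon\GW(F')\to\GW(F)$ be the Scharlau transfer of the trace. It agrees with the transfer in $\SH(F)$ by \cite[Theorem 1.9]{hoyois}.

\begin{lemma}\label{lem:generators}
Let $F$ have characteristic not two, and let $d\geq1$. Then $\{\alpha\in\I^d(F)\colon 2\alpha=0\}$ equals $\Tr\I^d(F')$. This group is generated by the elements
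\[\Tr\bigl((\langle z\rangle-1)(\langle u_1\rangle-1)\dotsm(\langle u_{d-1}\rangle-1)\bigr),\qquad z\in(F')^\times,\quad u_r\in F^\times.\]
\end{lemma}

\begin{proof}
This is clear if $F'=F\times F$. Otherwise the sequence
\[\I^d(F')\xrightarrow{\Tr}\I^d(F)\xrightarrow{2}\I^{d+1}(F)\]
is exact by \cite[Theorem 40.3]{ekm}; the image of the transfer does not depend on the chosen linear form. Moreover, $\I^d(F')=\I(F')\cdot\I^{d-1}(F)$ by \cite[Lemma 34.16]{ekm}.
\end{proof}

Two base schemes will be used, related by the \'etale double cover
\[ j\colon S=\Spec\ZZ[\tfrac12,\sqrt{-1}]\to B=\Spec\ZZ[\tfrac12].\]
Write $\f_q$ and $\s_q$ for the effective covers and slices of the $2$-local sphere $\unit_{(2)}$. They commute with $j^\ast$. The tower $\f_\bullet$ is a ring in filtered motivic spectra, so $\s_\ast$ is a graded ring; see \cite{grso} and \cite[Section 13]{norms}. The next two statements are \cite[Theorem 2.12]{rso} and a case of \cite[Theorem 7.3]{levine}.

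\begin{theorem}[R\"ondigs-Spitzweck-{\O}stv{\ae}r]\label{thm:slices}
Over $S$, one has $\s_0=\M\ZZ_{(2)}$, and there are equivalences of $\s_0$-modules
\[\s_q\simeq\bigvee_{p\geq0}\Sigma^{2q-p,q}\M E^{p,2q},\]
where $E^{\ast,\ast}$ is the second page of the $2$-local Adams-Novikov spectral sequence.
\end{theorem}

For $q>0$ this is a finite sum, the groups $E^{p,2q}$ are finite, and $E^{0,2q}=0$. The only specific values needed are $E^{1,2}\cong E^{1,6}\cong\ZZ/2$.

\begin{theorem}[Levine]\label{thm:levine}
Over a perfect field of finite cohomological dimension and characteristic not two, the tower of groups $\{\pi_{s,w}\f_q\}_q$ is pro-zero for all $s,w$.
\end{theorem}

For a prime $\ell$ invertible on $X$, the $\ell$-complete motivic spectra satisfying \'etale hyperdescent form a symmetric monoidal localization of $\SH(X)$. For $\ell=2$ the localization functor is denoted $\E\mapsto\E^\et$. See \cite{bachmann.rigidity} and \cite{bachmann-hoyois} for the following description.

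\begin{theorem}[Bachmann]\label{thm:rigidity}
This localization is equivalent to the $\infty$-category of $\ell$-complete hypersheaves of spectra on the small \'etale site of $X$. The image of $\Sigma^{s,w}\unit$ is an invertible sheaf whose smash product with $H\ZZ/\ell^n$ is $\Sigma^s\mu_{\ell^n}^{\otimes w}$.
\end{theorem}

Over $S$, the Beilinson-Lichtenbaum theorem identifies the Nisnevich complex $\ZZ/2^n(w)$ with the truncation in degrees $\leq w$ of the derived pushforward of the \'etale sheaf $\mu_{2^n}^{\otimes w}$; see \cite{geisser} and \cite{spitzweck}. In particular, $(\M\ZZ/2^n)^\et$ represents \'etale cohomology.

\begin{lemma}\label{lem:gauss}
Let $A$ be a finite abelian $2$-group. Then $H^a_\et(S,A(w))=0$ for $a\geq2$. The map $H^{a,w}(S;A)\to H^a_\et(S,A(w))$ is an isomorphism for $w\geq1$ and all $a$. For $w\leq0$ its source vanishes, except that it is an isomorphism for $a=w=0$.
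\end{lemma}

\begin{proof}
The last sentence is standard. For the others, assume $A=\ZZ/2$ by d\'evissage. The Picard group of $S$ is zero. So is its Brauer group, because $\QQ(\sqrt{-1})$ has one place above $2$ and no real place. As $\cd_2S\leq2$, the Kummer sequence gives the vanishing. Since $\ZZ(1)=\Gm[-1]$, it also gives the case $w=1$. The henselian local rings of $S$ have $2$-cohomological dimension at most two, so the truncation has no effect for $w\geq2$.
\end{proof}

\section{Elementary properties of strict elements}\label{sec:strict}

Let $\sphere[t]=\Sigma^\infty_+\mathbb{N}$. Any object of a presentably symmetric monoidal stable $\infty$-category may be given the zero multiplication, and is then called a \emph{trivial} nonunital ring. This construction is functorial, and commutes with symmetric monoidal functors preserving colimits.

\begin{definition}
Let $R$ be a ring spectrum. An element of $\pi_0R$ is \emph{strict} if it is the image of $t$ under a ring map $\sphere[t]\to R$. It is \emph{infinitesimal} if it is the image of $1\in\ZZ$ under a map of nonunital rings $H\ZZ\to R$, where $H\ZZ$ has the trivial structure.
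\end{definition}

The elements $0$ and $1$ are strict. Their multiples in $\pi_0\sphere$ show, by the following lemma, that strict elements are not closed under addition.

\begin{lemma}\label{lem:strict}
If $\alpha\in\GW(F)=\pi_0R_F$ is strict, then $\moore{\alpha}$ is commutative.
\end{lemma}

\begin{proof}
The ring map $\sphere[t]\to\sphere$ with $t\mapsto0$ exhibits $\sphere$ as the cone of $t$. Hence $\moore{\alpha}\simeq\unit\wedge_{\sphere[t]}\sphere$ is a pushout of rings.
\end{proof}

\begin{lemma}\label{lem:sum}
If $a\in\pi_0R$ is strict and $b\in\pi_0R$ is infinitesimal, then $a+b$ is strict.
\end{lemma}

\begin{proof}
The unitalization of the trivial ring $H\ZZ$ is $D=\sphere\times_{H\ZZ}H(\ZZ[x]/x^2)$. The hypotheses give a ring map $\sphere[t]\wedge D\to R$ with $t\mapsto a$ and $x\mapsto b$. Smashing preserves pullbacks of spectra, so
\[\sphere[t]\wedge D\simeq\sphere[t]\times_{H(\ZZ[t])}H(\ZZ[t,x]/x^2).\]
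A ring map from $\sphere[t]$ to a discrete ring is determined, up to contractible choice, by the image of $t$, and this image is arbitrary. Thus the identity of $\sphere[t]$ and the assignment $t\mapsto t+x$ define a ring map $\sphere[t]\to\sphere[t]\wedge D$ sending $t$ to $t+x$.
\end{proof}

Maps of nonunital rings will be constructed from the standard resolution. Let $\PP\E=\bigvee_{r\geq1}\E^{\wedge r}_{h\Sigma_r}$ be the free nonunital ring on $\E$. By monadicity \cite[Sections 3.1 and 4.7]{lurie},
\begin{equation}\label{eq:tot}
\Map_{\mathrm{ring}}(\N,\E)\simeq\Tot\bigl([n]\mapsto\Map(\PP^n\N,\E)\bigr)
\end{equation}
for nonunital rings $\N$ and $\E$. The codegeneracy from degree $n$ to degree zero is restriction along the iterated unit $\N\to\PP^n\N$.

At the characteristic, strictness is automatic. The argument is essentially that of Bachmann \cite{bachmann.char}.

\begin{proposition}\label{prop:char}
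If $F$ has characteristic $p>0$, then every $\alpha\in\GW(F)$ is strict in $(R_F)_{(p)}$.
\end{proposition}

\begin{proof}
Let $\mathrm{FEt}=\coprod_nB_\et\Sigma_n$ be the stack of finite \'etale schemes, an $E_\infty$ monoid under disjoint union. The sphere is a normed spectrum, so $X\mapsto\Map(\unit_X,\unit_X)$ extends to spans with finite \'etale forward maps \cite[Section 7.2]{norms}. By the Yoneda lemma, taking norms of $\alpha$ is a map from $\mathrm{FEt}$ to the multiplicative monoid $\Omega^\infty\unit$. Its adjoint is a ring map $\Sigma^\infty_+\mathrm{FEt}\to\unit$ which equals $\alpha$ in degree one. By \cite{bachmann.char}, the maps $\Sigma^\infty_+B_\et\Sigma_n\to\unit$ are $p$-local equivalences. Hence the degree induces a $p$-local equivalence of rings $\Sigma^\infty_+\mathrm{FEt}\to\unit\wedge\sphere[t]$.
\end{proof}

\section{The fourth power of the Hopf map}\label{sec:hopf}

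For $\E\in\SH(B)$, let $\K(\E)$ be the fiber of $\E^\wedge_2\to\E^\et$. Set
\[\J^q=\lim_n\K(\f_q/\f_n),\qquad\widehat{\unit}=\lim_n(\f_0/\f_n)^\wedge_2.\]
The tower $\K(\f_\bullet)$ is the fiber of a map of $\f_\bullet$-algebras, and $\J^\bullet$ is its completion. Completion of filtered objects is lax symmetric monoidal. Therefore $\J^\bullet$ is a filtered nonunital ring and an $\f_\bullet$-module, with layers $\K(\s_q)$, and there is a map of nonunital rings $\J^0\to\widehat{\unit}$.

All computations take place over $S$. Write
\[\Gamma_d\E=\map(\Sigma^{d,d}\unit_S,j^\ast\E).\]
The spectrum $\Gamma_d(\Sigma^{2q-p,q}\M A)$ has the group $H^{a,q-d}(S;A)$ in degree $2q-p-d-a$, and similarly for its \'etale version.

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item One has $\Gamma_d\J^q=0$ for $q>d\geq0$.
\item The spectrum $\Gamma_4\J^3$ has no homotopy above degree one, and its identity is annihilated by a power of two.
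\item The image of $\eta^4$ in $\pi_0\Gamma_4\widehat{\unit}$ lifts to an element $x\in\pi_0\Gamma_4\J^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:slices} and Lemma~\ref{lem:gauss}, $\Gamma_d\K(\s_q)=0$ for $q>d$. This proves (1).

Now let $d=4$. The summand of $\s_4$ with index $p$ contributes to $\Gamma_4\K(\s_4)$ the single group $H^1_\et(S,E^{p,8})$, in degree $2-p$. For $q\leq3$ one has $\Gamma_4\s_q=0$, and the summand with index $p$ contributes to $\Gamma_4\K(\s_q)=\Sigma^{-1}\Gamma_4\s_q^\et$ in degrees at most $2q-p-5$. Recall that $p\geq1$ if $q\geq1$. Hence $\Gamma_4\K(\s_q)$ is concentrated in degrees $\leq1$ for $q=4$, in degrees $\leq0$ for $q=3$, and in degrees $\leq-2$ for $q\leq2$. The layers for $q=3,4$ have finite coefficients, so (2) follows. It also follows that $\pi_0\Gamma_4\J^3\to\pi_0\Gamma_4\J^0$ is surjective.

By Theorem~\ref{thm:rigidity}, the Postnikov tower of $\sphere$ gives a spectral sequence
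\[H^a_\et\bigl(S,\pi_b\sphere\otimes\ZZ_2(-4)\bigr)\Longrightarrow\pi_{b-a-4}\Gamma_4\unit^\et,\]
which converges because $\cd_2S$ is finite. The terms with $b-a=4$ vanish: for $a\leq1$ since $\pi_4\sphere=\pi_5\sphere=0$ \cite{toda}, and for $a\geq2$ by Lemma~\ref{lem:gauss}. Thus $\pi_0\Gamma_4\unit^\et=0$. Consequently $\eta^4$ lifts to $\pi_0\Gamma_4\K(\f_0)$. The image of a lift in $\pi_0\Gamma_4\J^0$ comes from $\pi_0\Gamma_4\J^3$, which proves (3).
\end{proof}

\begin{lemma}\label{lem:linear}
For some $m$, the map $x\colon\sphere\to\Gamma_4\J^3$ extends over $H\ZZ/2^m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:J}(2), a map $\tau_{\geq1}\sphere\to\Gamma_4\J^3$ is determined by its effect on $\pi_1$. So $x$ extends over $H\ZZ$ if $\eta_\Top x=0$. By the same lemma, it then extends over some $H\ZZ/2^m$.

Over $S$, the element $\eta_\Top\in\pi_{1,0}\unit$ lifts to $\f_1$, since $\pi_{1,0}\s_0=0$. Let
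\[y\in\pi_{1,0}\s_1=H^{0,1}(S;\ZZ/2)=\mu_2(S)\]
be the image of a lift. Its Bockstein $\beta y$ vanishes, because $\mu_4(S)\to\mu_2(S)$ is surjective. The image of $x$ in $\pi_0\Gamma_4\K(\s_3)$ is the boundary $\partial z$ of an element $z\in\pi_1\Gamma_4\s_3^\et$. For degree reasons, $z$ belongs to the summand $\Sigma^{5,3}\M\ZZ/2$ with index $p=1$, so that $z\in H^0_\et(S,\ZZ/2(-1))$.

Since $\J^\bullet$ is an $\f_\bullet$-module, $\eta_\Top x$ is the image of
\[y\cdot\partial z=\pm\partial(yz)\in\pi_1\Gamma_4\K(\s_4)=\pi_1\Gamma_4\J^4.\]
It suffices to show that $yz\in\pi_2\Gamma_4\s_4^\et$ comes from $\pi_2\Gamma_4\s_4$. The pairing $\s_1\wedge\s_3\to\s_4$ is $\s_0$-bilinear. On the relevant summand it therefore factors through
\[\E=\Sigma^{1,1}\M\ZZ/2\wedge_{\s_0}\Sigma^{5,3}\M\ZZ/2\simeq\Sigma^{6,4}\M\ZZ/2\vee\Sigma^{7,4}\M\ZZ/2.\]
Here the first projection is the multiplication, and the second is the multiplication preceded by the Bockstein of the left factor. The exterior product of $y$ and $z$ is thus the element
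\[(y\cup z,\ \beta y\cup z)\in H^0_\et(S,\ZZ/2)\oplus H^1_\et(S,\ZZ/2)=\pi_2\Gamma_4\E^\et.\]
Its second component is zero, so it comes from $\pi_2\Gamma_4\E=H^{0,0}(S;\ZZ/2)$. Applying $\E\to\s_4$ finishes the proof.
\end{proof}

For a pointed motivic space $T$ and a nonunital ring $\E$, the function spectrum $\E^T$ is a nonunital ring by means of the diagonal of $T$. Let $G$ be the Weil restriction of $\Gm$ along $j$, pointed by $1$, and set
\[T=G\wedge\Gm^{\wedge3},\qquad\N=j_\sharp\unit\wedge H\ZZ/2^m,\]
with the trivial nonunital ring structure on $\N$. The counit $j^\ast G\cong\Gm\times\Gm\to\Gm$ induces a map $\pr\colon j^\ast T\to\Gm^{\wedge4}$, and
\begin{equation}\label{eq:cells}
\Sigma^\infty j^\ast T\simeq\Sigma^{4,4}\unit\vee\Sigma^{4,4}\unit\vee\Sigma^{5,5}\unit.
\end{equation}
The same symbols denote the base changes of these objects to a field.

\begin{proposition}\label{prop:square-zero}
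Let $k$ be a prime field of characteristic not two. There is a map of nonunital rings $\N\to\unit^T$ in $\SH(k)$ whose restriction to $j_\sharp\unit$ is adjoint to $\eta^4\circ\pr\colon\Sigma^\infty j^\ast T\to\unit$.
\end{proposition}

\begin{proof}
Over $B$ or $k$, let $\mathcal{L}$ be the localizing subcategory generated by $j_\sharp\unit/2$. It contains $\N$. It is closed under smash products, because $j_\sharp\unit\wedge j_\sharp\unit\simeq j_\sharp\unit\vee j_\sharp\unit$. Hence it is closed under $\PP$.

Start over $B$. Write $\E\langle q\rangle$ for the filtered object which is $\E$ in filtrations $\leq q$ and zero above. Filtered maps out of $\E\langle q\rangle$ are maps from $\E$ to the term of filtration $q$. Pulling back the map of Lemma~\ref{lem:linear} along $\pr$ and passing to adjoints gives a filtered map
\begin{equation}\label{eq:filtered}
\N\langle3\rangle\to(\J^\bullet)^T.
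\end{equation}
Give the source the trivial ring structure. The object $\PP^n(\N\langle3\rangle)$ is the sum of $\N\langle3\rangle$ and objects $\E_r\langle3r\rangle$ with $r\geq2$ and $\E_r\in\mathcal{L}$. By \eqref{eq:cells} and Lemma~\ref{lem:J}(1),
\[\map\bigl(j_\sharp\unit,(\J^q)^T\bigr)\simeq\Gamma_4\J^q\vee\Gamma_4\J^q\vee\Gamma_5\J^q=0\qquad\text{for }q\geq6.\]
Thus the summands $\E_r\langle3r\rangle$ contribute nothing to the cosimplicial space in \eqref{eq:tot}, which is therefore constant. It follows that \eqref{eq:filtered} is a map of filtered nonunital rings, in an essentially unique way. Forgetting the filtration gives a map of nonunital rings
\[\N\to(\J^0)^T\to\widehat{\unit}^T.\]

Base change from $B$ to $k$ preserves $q$-effective spectra. So there is a map of filtered rings from the base change of $\f_\bullet$ to the slice tower over $k$. This yields a map of nonunital rings $\N\to\widehat{\unit}^T$ in $\SH(k)$, where $\widehat{\unit}$ is now formed over $k$.

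The algebra $k'$ is a product of perfect fields of finite cohomological dimension. By Theorem~\ref{thm:levine} and \eqref{eq:cells}, the map
\begin{equation}\label{eq:completion}
\map(j_\sharp\unit,\unit^T)\to\map(j_\sharp\unit,\widehat{\unit}^T)
\end{equation}
is a $2$-completion. Hence $\Map(\E,\unit^T)\simeq\Map(\E,\widehat{\unit}^T)$ for every $\E\in\mathcal{L}$. A second application of \eqref{eq:tot} lifts the ring map to $\N\to\unit^T$.

By construction, its restriction to $j_\sharp\unit$ has the same image under \eqref{eq:completion} as $\eta^4\circ\pr$. The source of \eqref{eq:completion} has $\pi_0\cong\W(k')^3$. This group is annihilated by two, and so injects into $\pi_0$ of the completion.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $F$ be a field of characteristic not two, and let $\alpha\in\I^4(F)$ satisfy $2\alpha=0$. Then $\alpha$ and $1+\alpha$ are strict in $R_F$.
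\end{theorem}

\begin{proof}
Let $z\in(F')^\times=G(F)$ and $u_1,u_2,u_3\in F^\times$. They define a pointed map $S^0\to T$ over $F$, and hence a map of nonunital rings $\unit^T\to\unit$. The transfer $\unit\to j_\ast\unit\simeq j_\sharp\unit$ induces a map of trivial nonunital rings $\unit\wedge H\ZZ\to\N$. With Proposition~\ref{prop:square-zero}, one obtains maps of nonunital rings
\[\unit\wedge H\ZZ\to\N\to\unit^T\to\unit\]
in $\SH(F)$. The adjoint $H\ZZ\to R_F$ sends $1$ to
\[\Tr\bigl(\eta^4[z][u_1][u_2][u_3]\bigr)=\Tr\bigl((\langle z\rangle-1)(\langle u_1\rangle-1)(\langle u_2\rangle-1)(\langle u_3\rangle-1)\bigr).\]
This element is therefore infinitesimal. By Lemma~\ref{lem:generators}, $\alpha$ is a finite sum of such elements. Now apply Lemma~\ref{lem:sum} repeatedly, starting from $0$ or from $1$.
\end{proof}

\section{Frobenius}\label{sec:frobenius}

A ring $\A\in\SH(F)$ is called \emph{finite connected} if it is obtained from its unit by attaching finitely many cells $\Sigma^{s,0}\unit$ with $s\geq1$. Commutative Moore spectra are examples. By Theorem~\ref{thm:morel}, the cells can be attached in order of dimension, and $\pi_{0,0}\A=\GW(F)/\mathfrak{a}$, where the \emph{ideal of $\A$}, denoted $\mathfrak{a}$, is generated by the attaching maps of the $1$-cells.

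Every ring spectrum $R$ has two natural ring maps to its Tate construction for the trivial action of $C_2$, namely the canonical map and the Frobenius \cite[Section IV.1]{nikolaus-scholze}:
\[\can,\varphi\colon R\to R^{tC_2}.\]
On homotopy groups, $\varphi$ is the total power operation. In particular, $\varphi(a)=\can(a^2)$ if $a$ is strict. If $R$ is an algebra over $H=H\FF_2$, then $\pi_\ast R^{tC_2}=\pi_\ast R(\!(v)\!)$ with $|v|=-1$, and
\begin{equation}\label{eq:power}
\varphi(b)=\sum_{r\geq0}Q_r(b)\,v^{n+r}\qquad\text{for }b\in\pi_nR,
\end{equation}
where $Q_r(b)\in\pi_{2n+r}R$ are the Dyer-Lashof operations. Lin's theorem \cite{lin} states that $\can\colon\sphere\to\sphere^{tC_2}$ is a $2$-completion.

Until Lemma~\ref{lem:injective}, let $L$ be a field of characteristic not two with $\cd_2L<\infty$. Using Theorem~\ref{thm:rigidity}, regard $\E^\et$ as a sheaf on finite \'etale $L$-schemes. Sections commute with colimits of $2$-power torsion hypersheaves, and are computed by descent spectral sequences with finitely many columns.

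\begin{lemma}\label{lem:lin}
Let $\mathcal{X}$ lie in the thick subcategory generated by $\unit^\et$. Then $\can\colon\mathcal{X}(U)\to\mathcal{X}(U)^{tC_2}$ is an equivalence for every finite \'etale $L$-scheme $U$.
\end{lemma}

\begin{proof}
One may assume $\mathcal{X}=\unit^\et$. The source is bounded below, so the target is $2$-complete \cite[Lemma I.2.9]{nikolaus-scholze}. It suffices to argue modulo two.

For any spectrum $Z$ one has $Z^{tC_2}\simeq\lim_nZ\wedge\Sigma\mathbb{RP}^\infty_{-n}$ by \cite[Theorem 16.1]{greenlees-may}. Let $Y_n$ be the reduction modulo two of the cone of $\sphere\to\Sigma\mathbb{RP}^\infty_{-n}$. The cone of $\can$ modulo two is then $\lim_n\underline{Y}_n(U)$, where $\underline{Y}_n$ is the constant hypersheaf. By Lin's theorem, $\lim_nY_n=0$. The homotopy groups of $Y_n$ are finite, so each tower $\{\pi_bY_n\}_n$ is pro-zero. The descent spectral sequence shows that each tower $\{\pi_b\underline{Y}_n(U)\}_n$ is pro-zero as well.
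\end{proof}

Hence every sheaf of rings in this thick subcategory has a natural ring endomorphism $\phi=\can^{-1}\circ\varphi$. On the initial ring $\unit^\et$ it is the identity.

\begin{proposition}\label{prop:split}
Let $\A\in\SH(L)$ be a finite connected ring whose ideal consists of forms of even dimension. Then $\unit^\et\to\A^\et$ has a retraction.
\end{proposition}

\begin{proof}
Let $P$ be the $2$-completed stalk of $\A^\et$ at a separable closure of $L$. It is a ring spectrum obtained from $\sphere^\wedge_2$ by attaching finitely many cells of positive dimension. By the hypothesis, $H_0P=\FF_2$, generated by the unit. By Lin's theorem and naturality, $\phi$ induces on $P$ the endomorphism $\phi_P=\can^{-1}\circ\varphi_P$.

The ring $H\wedge P$ is a coproduct. By naturality, its Frobenius is the composition
\[H\wedge P\xrightarrow{\varphi_H\wedge\phi_P}H^{tC_2}\wedge P\simeq(H\wedge P)^{tC_2}.\]
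Let $c\colon H^{tC_2}\to H$ be the $H$-linear projection to the coefficient of $v^0$. The map $c\circ\varphi_H\colon H\to H$ is the identity on $\pi_0$, hence the identity. Therefore, for $b\in H_nP$, the coefficient of $v^0$ in $\varphi(b)$ is $(\phi_P)_\ast b$. By \eqref{eq:power} it vanishes for $n>0$. On $H_0P$, the map $(\phi_P)_\ast$ is the identity.

Thus the unit of the connective spectrum $\operatorname{colim}(P\xrightarrow{\phi_P}P\xrightarrow{\phi_P}\dotsm)$ induces an isomorphism on homology with coefficients in $\FF_2$. So it is an equivalence modulo two. Equivalences of hypersheaves are detected on the stalk, whence the composition
\[\unit^\et\to\A^\et\to\operatorname{colim}\bigl(\A^\et\xrightarrow{\phi}\A^\et\xrightarrow{\phi}\dotsm\bigr)^\wedge_2\]
is an equivalence.
\end{proof}

\begin{lemma}\label{lem:injective}
If $\cd_2L\leq3$, then $\GW(L)\to\pi_{0,0}\unit^\et$ is injective.
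\end{lemma}

\begin{proof}
The Postnikov tower of $\sphere$ defines a multiplicative filtration $\Phi^\bullet$ on $\pi_{0,0}\unit^\et$, with a spectral sequence starting from $H^a_\et(L,\pi_b\sphere\otimes\ZZ_2)$. No differential hits a term with $a=b\leq3$. Indeed, classes with $a=0$ come from $\sphere$ and are permanent cycles. The only other candidate is
\[H^1_\et(L,\ZZ/2)\to H^3_\et(L,\ZZ/8).\]
This is a stable operation. It factors through $\mathrm{Sq}^2$, which vanishes in degree one. Hence $\Phi^d/\Phi^{d+1}\subset H^d_\et(L,\pi_d\sphere\otimes\ZZ_2)$ for $d\leq3$.

For $u\in L^\times$, the trace form $\langle2,2u\rangle$ is the Euler characteristic of the double cover defined by $\sqrt{u}$ \cite[Theorem 1.9]{hoyois}. The element
\[\langle2,2u\rangle-2=\langle2\rangle(\langle u\rangle-1)\]
therefore realizes to the pullback, along this cover, of the transfer class $[C_2]-2\in\pi^0(BC_2)$. The restriction of that class to $\mathbb{RP}^1$ is $\eta_\Top$. So $\langle u\rangle-1$ maps to $\Phi^1$, with leading term $(u)\eta_\Top$.

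By multiplicativity, $\I^d$ maps to $\Phi^d$. Under \eqref{eq:milnor}, the induced map
\[H^d_\et(L,\ZZ/2)\to H^d_\et(L,\pi_d\sphere\otimes\ZZ_2)\]
is given by $\eta_\Top^d$ on coefficients. It is an isomorphism for $d=1,2$. For $d=3$ it is induced by the inclusion $\ZZ/2\to\ZZ/8$. Since $\ZZ/8\cong\mu_8^{\otimes2}$, its kernel is the cokernel of $H^2_\et(L,\mu_8^{\otimes2})\to H^2_\et(L,\mu_4^{\otimes2})$, which vanishes by the Merkurjev-Suslin theorem \cite{merkurjev-suslin}. Finally, $\GW/\I=\ZZ$ injects into $\Phi^0/\Phi^1=\ZZ_2$, and $\I^4(L)=0$ by \eqref{eq:milnor} and the Arason-Pfister Hauptsatz.
\end{proof}

The passage to arbitrary fields uses a construction of Merkurjev \cite{merkurjev}.

\begin{lemma}\label{lem:tower}
Every field $F$ of characteristic not two has an extension $L$ with $\cd_2L\leq3$ such that the kernel of $\GW(F)\to\GW(L)$ is $\I^4(F)$.
\end{lemma}

\begin{proof}
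Form a sequence of fields by alternating two steps. The first adjoins, successively, the function fields of all $4$-fold Pfister quadrics defined over the current field. The second passes to the fixed field of a Sylow $2$-subgroup of the absolute Galois group. Both steps are injective on $H^d_\et(-,\ZZ/2)$ for $d\leq3$. For the second this is a transfer argument. For the first it holds for the function field of any form of dimension greater than eight \cite{arason}.

The union $L$ has a pro-$2$ absolute Galois group, and $\I^4(L)=0$. Thus $H^4_\et(L,\ZZ/2)=0$, which implies $\cd_2L\leq3$. The description of the kernel follows from \eqref{eq:milnor}.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $F$ be a field of characteristic not two.
\begin{enumerate}
\item If the ideal of a finite connected ring in $\SH(F)$ consists of forms of even dimension, then it is contained in $\I^4(F)$.
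\item Every strict element of $\GW(F)$ is congruent to $0$ or $1$ modulo $\I^4(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Base change to the field $L$ of Lemma~\ref{lem:tower}. In case (1), an element $\alpha$ of the ideal vanishes in $\pi_{0,0}\unit^\et$ by Proposition~\ref{prop:split}. Hence $\alpha_L=0$ by Lemma~\ref{lem:injective}.

In case (2), the image $a\in\pi_{0,0}\unit^\et$ of a strict element $\alpha$ satisfies $a=\phi(a)=a^2$. So $\alpha_L$ is idempotent by Lemma~\ref{lem:injective}. As $\I(L)$ is nilpotent, $\alpha_L$ is $0$ or $1$.
\end{proof}

\section{Commutative multiplications}\label{sec:mult}

A rationally trivial ring spectrum is $K(1)$-acyclic at every prime \cite{mnn}. Consequently $\sphere/\ell^r$ is not a ring for any prime $\ell$ and $r\geq1$. This restricts dimensions and signatures.

\begin{lemma}\label{lem:dimension}
Let $F$ be a field of exponential characteristic $e$. If $\moore{\alpha}$ is commutative, then $\alpha$ is invertible in $\GW(F)[1/e]$ or a torsion element of $\I(F)$.
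\end{lemma}

\begin{proof}
For a prime $\ell\neq e$, the $\ell$-adic \'etale realization over an algebraic closure makes $\sphere^\wedge_\ell/\dim\alpha$ a ring. Hence $\dim\alpha$ is zero or invertible in $\ZZ[1/e]$. Every ordering of $F$ gives a symmetric monoidal real realization to spectra \cite{bachmann.real}, which sends $\alpha$ to its signature. Hence all signatures of $\alpha$ lie in $\{0,\pm1\}$. They have the parity of $\dim\alpha$.

If $\dim\alpha=0$, all signatures vanish and $\alpha$ is torsion. If $\dim\alpha\neq0$ and $e>1$, then $\alpha$ is invertible in $\GW(F)[1/e]$ because $\I(F)$ is a nil ideal. If $\dim\alpha\neq0$ and $e=1$, then $\alpha^2-1$ has dimension and signatures zero. It is then nilpotent, and $\alpha$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemma~\ref{lem:dimension} and Theorem~\ref{thm:obstruction}(1). Part (2) follows from Theorem~\ref{thm:existence} and Lemma~\ref{lem:strict}. If $\sqrt{-1}\in F$, then $2\I(F)=0$, which gives the last assertion.
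\end{proof}

The next statement covers the cases excluded from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:remaining}
Let $F$ be a field of exponential characteristic $e$. If $\alpha\in\GW(F)$ is invertible in $\GW(F)[1/e]$, then $\moore{\alpha}$ is commutative. If $e=2$, then $\moore{\alpha}$ is commutative if and only if $\dim\alpha$ is zero or $\pm2^r$ for some $r\geq0$.
\end{proposition}

\begin{proof}
Suppose $\alpha$ is invertible in $\GW(F)[1/e]$. If $e=1$, then $\moore{\alpha}=0$. Otherwise $\moore{\alpha}$ is $e$-local, so it is commutative by Proposition~\ref{prop:char} and the proof of Lemma~\ref{lem:strict}.

In view of Lemma~\ref{lem:dimension}, it remains to treat $\alpha\in\I(F)$ for $e=2$. This element is strict in $(R_F)_{(2)}$ by Proposition~\ref{prop:char}. It is zero, hence strict, in $R_F[1/2]$. The two resulting maps $\sphere[t]\to(R_F)_\QQ$ are homotopic, since $\sphere[t]$ is rationally free on $t$. The arithmetic pullback square shows that $\alpha$ is strict in $R_F$.
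\end{proof}

The two conditions in Theorem~\ref{thm:main} also coincide for many fields without $\sqrt{-1}$. The following applies, for instance, to all fields of characteristic not two having transcendence degree at most two over a local or global field, and to those of transcendence degree at most four over $\mathbb{R}$.

\begin{corollary}\label{cor:vcd}
In the situation of Theorem~\ref{thm:main}, assume $\cd_2F(\sqrt{-1})\leq4$. Then $\moore{\alpha}$ is commutative if and only if $\alpha$ is a torsion element of $\I^4(F)$. If $\cd_2F(\sqrt{-1})\leq3$, this happens only for $\alpha=0$.
\end{corollary}

\begin{proof}
If $\cd_2F(\sqrt{-1})<d$, then $\I^d(F')=0$, so $\I^d(F)$ is torsion free by Lemma~\ref{lem:generators}. This gives the second claim. For the first, a torsion element $\alpha\in\I^4(F)$ has $2\alpha\in\I^5(F)$, whence $2\alpha=0$.
\end{proof}

\begin{example}
Let $n\geq1$ and $F=\mathbb{C}(t_1,\dotsc,t_n)$. The element
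\[\alpha_n=(\langle t_1\rangle-1)\dotsm(\langle t_n\rangle-1)\]
lies in $\I^n$ but not in $\I^{n+1}$. Hence $\moore{\alpha_n}$ is never split, and it is commutative precisely for $n\geq4$. Over $\mathbb{R}$, by contrast, $(\langle-1\rangle-1)^n$ has signature $(-2)^n$, and its Moore spectrum is never commutative.
\end{example}

For ideals, allowing additional cells produces no further quotients of $\GW(F)$.

\begin{theorem}\label{thm:ideals}
Let $F$ be a field of characteristic not two containing $\sqrt{-1}$. The strict elements of $\GW(F)$ are exactly those congruent to $0$ or $1$ modulo $\I^4(F)$. For an ideal $\mathfrak{a}=(\alpha_1,\dotsc,\alpha_r)\subset\I(F)$, the following are equivalent.
\begin{enumerate}
\item The ideal $\mathfrak{a}$ is contained in $\I^4(F)$.
\item The canonical map $\unit\to\moore{\alpha_1}\wedge\dotsm\wedge\moore{\alpha_r}$ is the unit of a ring structure.
\item There is a finite connected ring in $\SH(F)$ with ideal $\mathfrak{a}$.
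\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion combines Theorems~\ref{thm:existence} and~\ref{thm:obstruction}(2). A smash product of rings is a ring, so (1) implies (2) by Theorem~\ref{thm:main}. The ring in (2) is finite connected with ideal $\mathfrak{a}$, which gives (3). Finally, (3) implies (1) by Theorem~\ref{thm:obstruction}(1).
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:remaining} leave exactly one case undecided, that of torsion elements of $\I^4(F)$ of order at least four. Such elements exist only if $-1$ is not a square in $F$ and $\cd_2F(\sqrt{-1})\geq5$. They are not transfers from $F(\sqrt{-1})$, and the proof of Lemma~\ref{lem:linear} needs a fourth root of unity, so a further idea is required for them.

\end{document}
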